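\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Log}{\mathcal{L}}
\newcommand{\GRID}{\mathtt{GRID}}
\newcommand{\TRI}{\mathtt{TRI}}
\newcommand{\RT}[1]{\mathtt{RealTime}_{\mathtt{#1}}}
\newcommand{\Trellis}{\mathtt{Trellis}}
\newcommand{\mn}{\mathtt{min}}
\newcommand{\mx}{\mathtt{max}}
\newcommand{\Eq}{\mathtt{Eq}}
\newcommand{\Ne}{\mathtt{Ne}}
\newcommand{\inp}{\mathrm{in}}

\begin{document}
\title{Horn logics for minimal time of cellular automata,\\ without normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grandjean and Grente characterized the three real-time classes of one-dimensional cellular automata by three fragments of existential second-order Horn logic and by three kinds of grid circuits. Their proof rewrites a formula, in up to ten steps, until it has the shape of a circuit. We give a short proof of the same equalities, for the full logics, that needs no normal form. We attach to each site of the grid the set of all hypotheses of bounded offset that are true there in the least model. This set is determined by the sets attached to the two preceding sites and by a bounded part of the input. One lemma to this effect serves all three logics.
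\end{abstract}

\section{Introduction}

\subsection{Descriptive complexity and parallel programs}

A Horn formula is both a specification and a program, since its least model can be computed by applying the clauses. Gr\"adel showed that existential second-order Horn logic captures polynomial time on structures with a successor~\cite{Gradel}. Bacquey, Grandjean and Olive found a fragment that captures linear time on cellular automata~\cite{BGO}.

\subsection{Logics and grid circuits for minimal time}\label{sec:results}

Grandjean and Grente~\cite{GG} did the same for minimal time, or \emph{real time}. Their main theorem consists of the following equalities, whose terms are defined in Section~\ref{sec:prelim}:
\begin{enumerate}
\item \texttt{pred-ESO-HORN} $=\GRID_1=\RT{CA}$;
\item \texttt{incl-ESO-HORN} $=\GRID_2=\Trellis$;
\item \texttt{pred-dio-ESO-HORN} $=\GRID_3=\RT{IA}$.
\end{enumerate}

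The hard direction goes from formulas to automata. A clause may consult distant sites, exchange its variables, recurse within one site, or test input that the site has not yet received. In~\cite{GG} these features are removed by a \emph{normalization}. It has ten steps for the first logic, an adaptation of them for the third, and seven steps for the second. Each step must preserve the language and the shape reached so far. The journal version, written with Terrier~\cite{GGT}, is also based on normalization, and we know of no other method. Our detailed comparisons refer to the arXiv text of~\cite{GG}, the only version we have read in full.

\subsection{Types in place of normal forms}

We construct no intermediate formulas. The \emph{type} of a site is the set of all hypotheses of bounded offset that are true there, \emph{whether or not they occur in the formula}. Lowering an offset turns a hypothesis into another hypothesis, so almost all of a type can be read in the types of the two preceding sites. This observation replaces the transport of letters, the shift predicates and the elimination of boundary literals. A minimality argument gives the rest of the type, and a single recurrence then defines the circuit for all three logics. A second saving is that one simulation serves both parallel and sequential input. We therefore do not need the equivalence between cellular automata and one-way iterative arrays, which~\cite{GG} quotes.

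Several ideas come from~\cite{GG}: folding the square onto a triangle, solving propositional Horn clauses at one site, and computing under every assumption about unseen input. Our translations from automata and circuits into clauses are the standard ones, as in~\cite{GG}. The layout in Lemma~\ref{lem:auto} is a variant of the one used there for iterative arrays. The only outside fact needed for equalities 1--3 is that definite Horn clauses have a least model.

\smallskip
\emph{Structure of the paper:} Section~\ref{sec:prelim} gives the definitions. Section~\ref{sec:compile} turns formulas into circuits. Section~\ref{sec:equiv} deduces the three equalities, and Section~\ref{sec:conc} concludes. An appendix, on which nothing depends, discusses the normal forms of~\cite{GG}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $w=w_1\dots w_n$ is a nonempty word over a finite alphabet $\Sigma$. Every automaton or circuit has finitely many states, some of which are accepting.

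\subsection{Cellular automata and grid circuits}

\begin{definition}[real-time classes]
A \emph{cellular automaton} (CA) has cells $1,\dots,n$, bordered by a permanent state $\sharp$. The state $\langle c,t\rangle$ of cell $c$ at time $t$ is given by $\langle c,1\rangle=w_c$ and
\[
\langle c,t\rangle=f(\langle c-1,t-1\rangle,\langle c,t-1\rangle,\langle c+1,t-1\rangle).
\]
An \emph{iterative array} (IA) differs in two ways. The cells $c>1$ start in a quiescent state $\lambda$, with $f(\lambda,\lambda,\lambda)=\lambda$. The first cell reads one letter per step: $\langle 1,t\rangle=f_{w_t}(\langle 1,t-1\rangle,\langle 2,t-1\rangle)$ for $t\ge2$. Both devices accept $w$ if $\langle 1,n\rangle$ is accepting. This defines $\RT{CA}$ and $\RT{IA}$.

A \emph{trellis automaton} assigns a state to each letter, and computes the state of $w_x\dots w_y$, for $x<y$, from those of $w_{x+1}\dots w_y$ and $w_x\dots w_{y-1}$. It accepts $w$ if the state of $w$ is accepting. This defines $\Trellis$.
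\end{definition}

In a CA or an IA, only the pairs $(c,t)$ with $c+t-1\le n$ influence the answer. We call them \emph{useful}.

\begin{definition}[circuits]
The \emph{sites} of a circuit form either the square $[1,n]^2$ or the triangle $1\le x\le y\le n$. The \emph{kind} of the circuit fixes the predecessors $p',p''$ of a site $p=(x,y)$, the position of the input, and the output site:
\[
\begin{array}{c|cc|c|c}
\text{kind}&p'&p''&\text{site receiving }w_y&\text{output}\\\hline
1&(x-1,y)&(x,y-1)&(1,y)&(n,n)\\
2&(x+1,y)&(x,y-1)&(y,y)&(1,n)\\
3&(x-1,y)&(x,y-1)&(y,y)&(n,n)
\end{array}
\]
Let $\circ$ be a blank symbol, neither a state nor a letter. Let $\inp(p)$ be the letter received at $p$, or $\circ$ if there is none. The state of a site $p$ is
\[
G(p)=\delta(G(p'),G(p''),\inp(p)),
\]
where $\delta$ is a fixed function and $G=\circ$ at points that are not sites. The circuit accepts if the output state is accepting.
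\end{definition}

Let $\TRI_i$ be the class accepted by triangular circuits of kind $i$. The classes $\GRID_1$ and $\GRID_3$ are those of square circuits of kinds 1 and 3. In $\GRID_2$ the computation starts on the diagonal opposite the output and occupies only the triangle between them. Thus $\GRID_2=\TRI_2=\Trellis$ by definition, the site $(x,y)$ standing for $w_x\dots w_y$.

\subsection{The three logics}

The word $w$ is viewed as a structure on $[1,n]$ with unary predicates $Q_s$ (the positions of the letter $s$), $\mn$ and $\mx$, and with successor and predecessor functions that fix $n$ and $1$ respectively. In a formula, $z+a$ and $z-a$ denote their $a$-th iterates, so these terms stay in $[1,n]$. We call $a$ the \emph{offset}. We write $z>1$ for $\lnot\mn(z)$ and $z>2$ for $\lnot\mn(z-1)$.

\begin{definition}[the logics of~\cite{GG}]
A formula has the form $\Phi=\exists\mathbf R\,\forall x\forall y\,\psi$, where $\mathbf R$ is a finite set of binary predicates and $\psi$ is a conjunction of clauses. A clause is either \emph{definite}, $h_1\land\dots\land h_r\to R(x,y)$ with $R\in\mathbf R$, or a \emph{contradiction clause}, $h_1\land\dots\land h_r\to\bot$. The permitted hypotheses $h_j$ are as follows, with $z\in\{x,y\}$, $a,b\ge0$ and $S\in\mathbf R$.
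\begin{itemize}
\item $\Log_1=$ \texttt{pred-ESO-HORN}: the input literals $Q_s(z-a)$, $(\lnot)\mn(z-a)$ and $(\lnot)\mx(z-a)$; the computation hypotheses $S(x-a,y-b)$ and $S(y-b,x-a)$.
\item $\Log_2=$ \texttt{incl-ESO-HORN}: the input literals $(\lnot)U(z\pm a)$, where $U$ is $Q_s$, $\mn$ or $\mx$; the computation hypotheses $S(x+a,y-b)\land x+a\le y-b$; the comparisons $x=y$, $x<y$ and $x\le y$. Every clause contains $x\le y$.
\item $\Log_3=$ \texttt{pred-dio-ESO-HORN}: as for $\Log_1$, except that letters are tested only by $Q_s(x-a)\land x=y$.
\end{itemize}
Formulas of $\Log_i$ are of \emph{kind} $i$. The class of languages they define is also written $\Log_i$.
\end{definition}

On each word the definite clauses have a least model $M$, and $\Phi$ holds if and only if $M$ violates no contradiction clause.

\subsection*{Reading hypotheses at the predecessors: an example}

The definition of unbordered words in~\cite{GG} extends a match by the clause
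\[
x>1\land y>1\land B(x-1,y-1)\land Q_s(x)\land Q_s(y)\to B(x,y).
\]
The literals on $y$ have the same value at $p$ as at $p'=(x-1,y)$. Those on $x$ have the same value at $p$ as at $p''=(x,y-1)$. Finally, $B(x-1,y-1)$ holds at $p$ exactly when $B(x,y-1)$ holds at $p'$. So the clause can be applied locally, provided each site also records $B(x,y-1)$, a hypothesis that does not occur in it.

\section{Compiling the logics}\label{sec:compile}

Fix a formula $\Phi$ of any of the three kinds, with offsets at most $k$. In this section the sites are those of the triangle.

In kinds 1 and 3, we impose at each site both the clauses and their \emph{mirror images}, obtained by exchanging $x$ and $y$. The hypothesis $Q_s(x-a)\land x=y$ is equivalent to its mirror image and is left as it is. All hypotheses keep a permitted form, and a conclusion may now be $R(y,x)$. In kind 2 the clauses are vacuous for $x>y$. So in every kind it suffices to consider the clauses at the sites. The \emph{own atoms} of a site $(x,y)$ are the atoms $R(x,y)$ and $R(y,x)$, for $R\in\mathbf R$. No clause at another site concludes them.

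Let $H$ be the finite set of \emph{all} permitted hypotheses over $\Sigma$ and $\mathbf R$ with offsets at most $k$. In kind 3 we count $Q_s(x-a)$ and $x=y$ as two separate hypotheses.

\begin{definition}[type and context]
The \emph{type} $T(p)\subseteq H\cup\{\bot\}$ of a site $p$ contains the hypotheses true at $p$ in $M$. It contains $\bot$ exactly when a contradiction clause is violated at $p$ or $\bot$ is in the type of a predecessor. Off the triangle, $T=\circ$.

The \emph{context} $e(p)$ of $p=(x,y)$ is, in kinds 1 and 3, the bit equal to $1$ if $y=n$ and to $0$ otherwise. In kind 2 it is the pair $(w_{x-k-1}\dots w_{x-1},\ w_{y+1}\dots w_{y+k+1})$, where $w_j=\sharp$ for $j\notin[1,n]$.
\end{definition}

Every site is reached from the output by taking predecessors. Hence $w$ satisfies $\Phi$ if and only if $\bot$ is not in the type of the output site.

\begin{lemma}[locality of types]\label{lem:local}
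There is a function $F$, depending only on $\Phi$, such that for every word and every site $p$,
\[
T(p)=F(T(p'),T(p''),\inp(p),e(p)).
\]
\end{lemma}

\begin{lemma}[from formulas to circuits]\label{lem:circuit}
$\Log_i\subseteq\TRI_i$ for $i=1,2,3$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We show that the four arguments determine $T(p)$. On tuples that never occur, let $F=\emptyset$.

\smallskip\noindent
\textbf{1) Each $h\in H$ can be evaluated at $p$ or reduced to an own atom.}
The arguments show which predecessors are sites. This settles the comparisons, since $x=y$ exactly when $T(p'')=\circ$.

Write $p'=(x',y)$, where $x'$ is the term $x-1$ or $x+1$. If $p'$ is a site and $h$ has the form $g(x',y)$ with $g\in H$, then $h$ holds at $p$ if and only if $g\in T(p')$. We say that $h$ is \emph{read at} $p'$. Likewise, $g(x,y-1)$ is read at $p''$ if $p''$ is a site. There are four cases.
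\begin{itemize}
\item \emph{Both predecessors are sites.} Literals on $y$ are read at $p'$, and literals on $x$ at $p''$. A computation hypothesis is read at $p'$ if $a>0$, is read at $p''$ if $b>0$, and reduces to an own atom if $a=b=0$.

\item \emph{Neither is a site.} In kinds 1 and 3 we have $p=(1,1)$ and all terms equal $1$. So $\inp(p)$ and $e(p)$ give the input literals, and computation hypotheses are own atoms. In kind 2 we have $x=y$, and $\inp(p)$ and $e(p)$ spell $w_{x-k-1}\dots w_{x+k+1}$. This decides all input literals and all guards $x+a\le y-b$. A true guard forces both its terms to equal $x$, so it guards an own atom.

\item \emph{Only $p''$ is a site.} The kind is 1 or 3, and $1=x<y$. Replace each term $x-a$ by $x$. Then $h$ is read at $p''$ unless it contains $y$ with offset $0$. This leaves own atoms and literals on $y$ itself. Here $\mn(y)$ is false, $\mx(y)$ is given by $e(p)$, and $Q_s(y)$, which is in $H$ only in kind 1, is given by $\inp(p)$.

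\item \emph{Only $p'$ is a site.} The kind is 1 or 3, and $1<x=y$. In kind 3, $Q_s(x)$ is given by $\inp(p)$. Replace any other $h$ containing $x$ with offset $0$ by its mirror image, which lies in $H$ and has the same value. Now $h$ is an own atom or is read at $p'$.
\end{itemize}

\noindent
\textbf{2) The own atoms are determined.}
By part 1, the definite clauses at $p$ become propositional Horn clauses on the own atoms, with $R(x,y)$ and $R(y,x)$ identified if $x=y$. These clauses depend only on the four arguments, and so does their least model $X$.

Let $Y$ be the set of own atoms true in $M$. It satisfies these clauses, so $X\subseteq Y$. Delete $Y\setminus X$ from $M$. No hypothesis becomes true. The definite clauses at other sites still hold, because their conclusions are untouched. Those at $p$ still hold, by the choice of $X$. Since $M$ is least, $X=Y$.

The four arguments therefore determine every hypothesis at $p$. Hence they also determine whether a contradiction clause is violated at $p$, and whether $\bot\in T(p)$.
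\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:circuit}]
There are finitely many contexts. The state $G(p)$ is a table with an entry $G(p)[e]\subseteq H\cup\{\bot\}$ for each of them. In kind 2 the state also holds $w_x$ and $w_y$, copied from $p''$ and $p'$, or from the input if $x=y$.

From a context $e$, the site computes contexts $e'$ and $e''$ for its predecessors:
\begin{itemize}
\item in kinds 1 and 3, $e'=e$ and $e''=0$;
\item in kind 2, for $e=(u,v)$ with $u,v\in(\Sigma\cup\{\sharp\})^{k+1}$, $e'=(u',v)$ and $e''=(u,v')$, where $u'$ is $uw_x$ without its first symbol and $v'$ is $w_yv$ without its last.
\end{itemize}
If $e=e(p)$, these are the true contexts of the predecessors that are sites. With the convention $\circ[e]=\circ$, define the transition by
\[
\boxed{\,G(p)[e]=F\bigl(G(p')[e'],\ G(p'')[e''],\ \inp(p),\ e\bigr).\,}
\]
By Lemma~\ref{lem:local} and induction, $G(p)[e(p)]=T(p)$ at every site. The context of the output site does not depend on $w$: it is $1$ or $(\sharp^{k+1},\sharp^{k+1})$. Declare a state accepting if its entry for this context does not contain $\bot$.
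\end{proof}

\section{Equivalence between the logics and the real-time classes}\label{sec:equiv}

\subsection{Logical characterization of $\RT{CA}$ and $\RT{IA}$}

\begin{theorem}\label{thm:pred}
$\Log_1=\GRID_1=\RT{CA}$ and $\Log_3=\GRID_3=\RT{IA}$.
\end{theorem}

Put $\mathcal C_1=\RT{CA}$ and $\mathcal C_3=\RT{IA}$, and let $i\in\{1,3\}$. The theorem follows from two cycles of inclusions:
\[
\Log_i\subseteq\TRI_i\subseteq\mathcal C_i\subseteq\Log_i,
\qquad
\Log_i\subseteq\TRI_i\subseteq\GRID_i\subseteq\Log_i.
\]
Both start with Lemma~\ref{lem:circuit}, and the next three lemmas give the rest. We use predicates $\Eq$ and $\Ne$ for $x=y$ and $x\ne y$. They are defined in both logics by
\begin{gather*}
\mn(x)\land\mn(y)\to\Eq(x,y),\qquad
\mn(x)\land y>1\to\Ne(x,y),\qquad
x>1\land\mn(y)\to\Ne(x,y),\\
x>1\land y>1\land S(x-1,y-1)\to S(x,y)\quad\text{for }S\in\{\Eq,\Ne\}.
\end{gather*}

\begin{lemma}\label{lem:logic}
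$\mathcal C_i\subseteq\Log_i$.
\end{lemma}

\begin{proof}
We want $R_q(x,y)$ to mean that $x\le y$ and $\langle y-x+1,x\rangle=q$. All clauses below range over all letters and states. The cells other than the first are described by
\[
x>1\land y>2\land R_{q_1}(x-1,y-2)\land R_{q_2}(x-1,y-1)\land R_{q_3}(x-1,y)\to R_{f(q_1,q_2,q_3)}(x,y).
\]
For a CA, the initial configuration and the first cell are described by
\begin{gather*}
\mn(x)\land Q_s(y)\to R_s(x,y),\\
x>1\land\Eq(x,y)\land R_q(x-1,y-1)\land R_r(x-1,y)\to R_{f(\sharp,q,r)}(x,y).
\end{gather*}
For an IA, they are described by
\begin{gather*}
\mn(x)\land Q_s(x)\land x=y\to R_s(x,y),\qquad \mn(x)\land y>1\to R_\lambda(x,y),\\
x>1\land Q_s(x)\land x=y\land R_q(x-1,y-1)\land R_r(x-1,y)\to R_{f_s(q,r)}(x,y).
\end{gather*}
By induction on $x$, each $R_q$ has the intended meaning in the least model. It remains to add
\begin{equation}\label{eq:reject}
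\mx(x)\land\mx(y)\land R_q(x,y)\to\bot\quad\text{for each nonaccepting }q.
\end{equation}
The resulting formula holds exactly when $\langle1,n\rangle$ is accepting.
\end{proof}

\begin{lemma}\label{lem:auto}
$\TRI_i\subseteq\mathcal C_i$.
\end{lemma}

\begin{proof}
Let $G$ be the computation of a triangular circuit on $w$. In this proof coordinates are ordinary integers. For each useful pair $(c,t)$ we maintain
\[
\langle c,t\rangle=(G(x,y),\,w_y),\qquad\text{where } x=t-c,\quad y=t+c-1,
\]
except that in an IA the cells $c>1$ hold $\circ$ in place of the letter. At time $1$ we have $x\le0$, so the invariant holds once we identify a letter $s$ with $(\circ,s)$ and $\lambda$ with $(\circ,\circ)$.

Let $t\ge2$. At time $t-1$ the cells $c-1$, $c$, $c+1$ hold
\[
A=G(x,y-2),\qquad B=G(x-1,y-1),\qquad C=G(x-2,y).
\]
The first cell knows that it is first and takes $A=\circ$, which is correct since then $x>y-2$. Cell $c$ computes $G(x-1,y)$ from $C$ and $B$, then $G(x,y-1)$ from $B$ and $A$, and finally $G(x,y)$ from these two values.

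To do so it must know which of these three points are sites, and which letters they receive. Since $x<y\le n$, each is a site exactly when its first coordinate is positive. The cell can test this, because
\[
x\ge1\iff(c=1\text{ or }A\ne\circ),\qquad x\ge2\iff B\ne\circ,\qquad x\ge3\iff C\ne\circ.
\]
In kind 1, the same tests locate the points with first coordinate $1$. These receive $w_{y-1}$ or $w_y$, held by cells $c$ and $c+1$ of the CA, and cell $c$ then stores $w_y$. In kind 3, the only diagonal point among the three is $(x,y-1)$ when $c=1$. It receives $w_{t-1}$, held by the first cell of the IA, which then stores the incoming letter $w_t=w_y$. The state $\lambda$ is quiescent under this rule.

At time $n$ the first cell holds $(G(n-1,n),w_n)$. This determines $\inp(n,n)$: it is $w_n$ if the kind is 3 or if $G(n-1,n)=\circ$ (that is, $n=1$), and it is $\circ$ otherwise. So it determines $G(n,n)=\delta(G(n-1,n),\circ,\inp(n,n))$, and we choose the accepting states accordingly.
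\end{proof}

\begin{lemma}\label{lem:grid}
$\TRI_i\subseteq\GRID_i\subseteq\Log_i$.
\end{lemma}

\begin{proof}
To run a triangular circuit on the square, add a \emph{dead} state and a mark. A site $p$ is dead if $p'$ is marked or dead. Otherwise it applies $\delta$, reading a dead predecessor as $\circ$, and it is marked if $p''$ is dead or is not a site. By induction, the marked sites are those with $x=y$, the dead sites are those with $x>y$, and the triangle carries the original computation.

For the second inclusion, let $R_q(x,y)$ stand for $G(x,y)=q$ in a square circuit. Each value of each argument of $\delta$ is expressed by permitted hypotheses:
\[
\begin{array}{l|l|l}
\text{argument}&\text{is the state $q$ or the letter $s$}&\text{is }\circ\\\hline
G(p')&x>1\land R_q(x-1,y)&\mn(x)\\
G(p'')&y>1\land R_q(x,y-1)&\mn(y)\\
\inp(p),\text{ kind }1&\mn(x)\land Q_s(y)&x>1\\
\inp(p),\text{ kind }3&Q_s(x)\land x=y&\Ne(x,y)
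\end{array}
\]
For each triple of values, write the clause whose hypotheses express it and whose conclusion is $R_r(x,y)$, where $r$ is its image under $\delta$. By induction on $x+y$, the least model describes $G$. Then add the clauses~\eqref{eq:reject}.
\end{proof}

In~\cite{GG} the input of $\GRID_1$ may also be placed on both sides, with $w_x$ at $(x,1)$. The proof covers this variant. In the first inclusion the extra letters fall on dead sites. In the second, $\mn(y)\land Q_s(x)$ is another way of receiving $s$, and $x>1\land y>1$ expresses $\inp(p)=\circ$.

\subsection{Logical characterization of $\Trellis$ and linear conjunctive grammars}

\begin{theorem}\label{thm:incl}
$\Log_2=\GRID_2=\Trellis$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:circuit} gives $\Log_2\subseteq\TRI_2=\GRID_2=\Trellis$. Conversely, given a triangular circuit of kind 2, take the clauses
\begin{gather*}
x=y\land Q_s(x)\to R_{\delta(\circ,\circ,s)}(x,y),\\
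x<y\land R_q(x+1,y)\land R_r(x,y-1)\to R_{\delta(q,r,\circ)}(x,y),\\
\mn(x)\land\mx(y)\land R_q(x,y)\to\bot\quad\text{for each nonaccepting }q.
\end{gather*}
The guards required by the syntax follow from the displayed hypotheses and may be added. By induction on $y-x$, the atom $R_q(x,y)$ holds in the least model exactly when $G(x,y)=q$. So the formula defines the language of the circuit.
\end{proof}

Equalities 1--3 are now proved. The grammatical form of the second one follows from Okhotin's theorem~\cite{Okhotin}: a subset of $\Sigma^+$ is generated by a linear conjunctive grammar if and only if it is in $\Trellis$. Exchanging accepting and nonaccepting states shows that $\Trellis$ is closed under complement. Hence $L\in\Log_2$ if and only if $\Sigma^+\setminus L$ is linear conjunctive.

\section{Concluding remarks}\label{sec:conc}

The translation of formulas into automata is effective. The proof of Lemma~\ref{lem:local} computes $F$ by table look-ups followed by propositional Horn closure. We have not tried to minimize the number of states.

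In the coordinates $c=x$, $t=x+y-1$, a square circuit of kind 1 is a real-time one-way iterative array, as observed in~\cite{GG}. So the known equality $\RT{CA}=\RT{OIA}$ (see~\cite{CC,IJ}), which is an ingredient of the original proof, is here a consequence of Theorem~\ref{thm:pred}.

\section*{Appendix: Normal forms as consequences}

Going around the cycles of Section~\ref{sec:equiv} gives each formula a normal form, with one clause for each entry of a transition table. Lemmas 1 and 2 of~\cite{GG} ask for slightly more. Letters may occur only in \emph{input clauses}, which have no computation hypothesis. All other definite clauses may test only atoms at $p'$ and $p''$. A single contradiction clause tests a predicate $R_\bot$ at the output.

\smallskip\noindent
\textbf{Kind 2.} Take the formula in the proof of Theorem~\ref{thm:incl}. For each clause concluding a nonaccepting state, add a copy concluding $R_\bot$. Then test only $R_\bot$ at the output.

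\smallskip\noindent
\textbf{Kind 1.} Take a square circuit, and record the arguments of $\delta$ in place of its value. Let $A_q$, $B_r$, $I_s$ mean $G(p')=q$, $G(p'')=r$, $\inp(p)=s$, with blanks allowed, and let $C_{qrs}$ abbreviate their conjunction. Input clauses give $A_\circ$ and $I_{w_y}$ at $(1,y)$, and $B_\circ$ at $(1,1)$. The other clauses are
\begin{align*}
x>1\land C_{qrs}(p')&\to A_{\delta(q,r,s)}(p),&
x>1\land C_{qrs}(p')&\to I_\circ(p),\\
y>1\land C_{qrs}(p'')&\to B_{\delta(q,r,s)}(p),&
x>1\land B_\circ(p')&\to B_\circ(p).
\end{align*}
Derive $R_\bot(1,1)$ by an input clause when $\delta(\circ,\circ,w_1)$ is nonaccepting. For $x,y>1$, derive $R_\bot(p)$ from each pair of conjunctions $C$ at $p'$ and $p''$ that makes $G(p)$ nonaccepting.

\smallskip\noindent
\textbf{Kind 3.} Here the form stated in the arXiv text is too strict. For $n=2$, an input clause at $(2,2)$ sees only $w_2$, while the atoms at the other three sites depend only on $w_1$. So $R_\bot(2,2)$ is the disjunction of a condition on $w_1$ and a condition on $w_2$. A formula of that form which accepts $aa$ and $bb$ therefore accepts $ab$, and cannot define the finite language $\{aa,bb\}$. It suffices to let a clause read the letter together with the predecessors, as in Lemma~\ref{lem:grid}. Equality 3 is not affected.

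\end{document}
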